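\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[$k$-almost alternating diagrams and fibered links]
{$k$-almost alternating diagrams and fibered links in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statements of results}

A Seifert surface $R\subset S^3$ is a \emph{fiber surface} if it is a fiber of a fibration of the exterior of $\partial R$. Such surfaces can often be recognized by decomposing them as Murasugi sums, because of the following theorem of Gabai.

\begin{thm}[{\cite[Theorem 3.1]{G2}}]\label{thm:sum}
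A Murasugi sum is a fiber surface if and only if both summands are fiber surfaces.
\end{thm}

A \emph{Hopf plumbing} is a surface built from a disk by plumbing on Hopf bands one at a time. Gabai \cite{G2} proved that a fiber surface obtained by Seifert's algorithm from an alternating diagram is a Murasugi sum of Hopf bands. Goda, Hirasawa and Yamamoto strengthened this and extended it to the almost alternating diagrams of \cite{A}.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{GHY}}]\label{thm:ghy}
Let $R$ be obtained by Seifert's algorithm from a diagram which is alternating, or becomes so after one crossing change. Then $R$ is a fiber surface if and only if it is a Hopf plumbing.
\end{thm}

They also showed that this fails for two crossing changes. Their counterexamples are Gabai's pretzel surfaces of type $(2,-2,2p)$ and the fibers of $9_{42}$, $9_{44}$ and $9_{45}$. Stoimenow \cite[Theorem 7]{Sto} later described the canonical fiber surfaces of almost positive diagrams. Homogeneous diagrams and states are treated in \cite{Cr,Ba,Fu}. For arbitrary diagrams, Gir\~ao and Purcell \cite{GP} use Stallings folds to decide whether a state surface is a fiber, but this does not tell us how many Hopf bands can be removed from it.

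In this paper we extend Theorem \ref{thm:ghy} to any number of crossing changes. A diagram is \emph{$k$-almost alternating} if it becomes alternating after changing at most $k$ crossings. We fix these crossings and call them \emph{dealternators}. The other crossings are \emph{alternators}. We write $\beta_1$ for the first Betti number.

\begin{thm}\label{thm:main}
Let $R$ be obtained by Seifert's algorithm from a $k$-almost alternating diagram, $k\ge1$. Then $R$ is a fiber surface if and only if it is obtained by successively plumbing Hopf bands onto a fiber surface $R_0$ with
\[
\beta_1(R_0)\le 2k-2 .
\]
Moreover, one can pass from $R$ to $R_0$ by cutting bands at alternators, in such a way that each cut deplumbs a Hopf band.
\end{thm}

For $k=1$ the surface $R_0$ is a disk, and we recover Theorem \ref{thm:ghy}. We prove a stronger statement, in which alternating diagrams are replaced by homogeneous ones (see Section 2). It also covers all diagrams with at most $k$ negative crossings. We keep the words dealternator and alternator for the changed and the unchanged crossings.

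\begin{thm}\label{thm:homog}
Let $R$ be a fiber surface obtained by Seifert's algorithm from a diagram which becomes homogeneous after changing $k$ crossings. By successively cutting bands at alternators, each cut deplumbing a Hopf band, one reaches a fiber surface $R_0$ with the following property. Every block $G$ of the Seifert graph of $R_0$ is a single edge or satisfies $\beta_1(G)\le 2k_G-2$, where $k_G$ is the number of dealternators in $G$. In particular $\beta_1(R_0)\le\max\{0,2k-2\}$.
\end{thm}

The bound in Theorem \ref{thm:main} is optimal for every $k$. It remains optimal up to an additive constant if Hopf bands may be deplumbed in any way, whether or not they are visible in the diagram.

\begin{thm}\label{thm:sharp}
{\rm(1)} For every $k\ge2$ some $k$-almost alternating diagram yields a fiber surface with $\beta_1=2k-2$ which ceases to be a fiber surface when the band at any one alternator is cut.

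{\rm(2)} For every even $k\ge6$ some $k$-almost alternating diagram yields a fiber surface with $\beta_1=2k-4$ from which no Hopf band can be deplumbed.
\end{thm}

Thus, for unrestricted deplumbing and $k\ge 6$, the best bound lies between $2k-4$ and $2k-2$ if $k$ is even, and between $2k-6$ and $2k-2$ if $k$ is odd. We do not determine its exact value.

For $k=2$ we obtain a complete description. Gabai's pretzel surfaces turn out to account for every failure of Theorem \ref{thm:ghy}.

\begin{cor}\label{cor:two}
Let $R$ be obtained by Seifert's algorithm from a $2$-almost alternating diagram. Then $R$ is a fiber surface if and only if it is obtained by successively plumbing Hopf bands onto a disk or onto a pretzel surface of type $(2,-2,2p)$, $p\in\mathbb Z$.
\end{cor}

That pretzel surface comes from a connected sum of two Hopf bands by a Stallings twist (see \cite{BM}). So the fiber surfaces of Corollary \ref{cor:two} can be built by Harer's moves \cite{Ha} with at most one twist and no deplumbing.

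Section 2 collects preliminaries. Section 3 gives the examples and proves Theorem \ref{thm:sharp}(1). In Section 4 we prove Theorems \ref{thm:main} and \ref{thm:homog} and Corollary \ref{cor:two}. Like \cite{G2,GHY}, we work with disks in the complementary sutured manifold, and like \cite{GP} we use a lemma of Stallings on graphs. The bound comes from counting cycles in the Seifert graph, and Theorem \ref{thm:ghy} is not used. Section 5 proves Theorem \ref{thm:sharp}(2).

\section{Preliminaries}

We refer to \cite{G2} for Murasugi sums and sutured manifolds. The \emph{Seifert graph} of a diagram has a vertex for each Seifert circle and a signed edge for each crossing. It is bipartite, and we color its vertices black and white. A connected signed bipartite plane graph $G$ determines a \emph{flat} surface $R(G)$, with a disk for each vertex and a half-twisted band for each edge. The surface obtained by Seifert's algorithm from a connected diagram is an iterated Murasugi sum, along Seifert disks, of the flat surfaces of the blocks of the Seifert graph \cite{Cr}. The diagram is \emph{homogeneous} if in each block all edges have the same sign. Alternating diagrams and positive diagrams are homogeneous.

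The monodromy $h$ of a fiber surface is the identity on the boundary. The monodromy of a Murasugi sum of $R_1$ and $R_2$ is $h_1h_2$ or $h_2h_1$, according to the side of $R_1$ on which $R_2$ lies. Here $h_i$ is the monodromy of $R_i$, extended by the identity \cite{St1,G1}.

Let $\tau_c$ be the right-handed Dehn twist about $c$. For $x\in H_1(R,\partial R)$ put $\var(x)=h(x)-x\in H_1(R)$. We choose the sign of the intersection pairing so that the variation of $\tau_c$ is $x\mapsto(x\cdot c)c$. Put $\theta(c)=-\operatorname{lk}(c,c^+)$ for $c\in H_1(R)$. Up to sign, the variation is the inverse of the Seifert form. In particular
\begin{equation}\label{eq:var}
x\cdot\var(x)=\theta(\var(x)).
\end{equation}
On a flat surface, for a cycle $c=\sum c_e e$ of the graph,
\begin{equation}\label{eq:theta}
\theta(c)=\tfrac12\sum_e\operatorname{sign}(e)\,c_e^2 .
\end{equation}

\medskip\noindent{\bf Definition.}
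A properly embedded arc $a\subset R$ is a \emph{Hopf arc} of sign $\varepsilon=\pm1$ if $h(a)$ is isotopic rel endpoints to $\tau_c^{\varepsilon}(a)$ for a simple closed curve $c$ crossing $a$ exactly once.

\medskip
In this situation $\tau_c^{-\varepsilon}h$ fixes $a$. Hence cutting $R$ along $a$ gives a fiber surface $R'$, and $R$ is a plumbing of $R'$ and a Hopf band. Conversely, the co-core of a plumbed Hopf band is a Hopf arc. This criterion is well known; see \cite[Theorem 4.2]{Go} and \cite{BIRS}. Note that a Hopf arc $a$ can be isotoped off $h(a)$, and that $a\cdot\var(a)=\varepsilon$. The map $h$ moves $a$ to the right at both ends if $\varepsilon=1$, and to the left at both ends if $\varepsilon=-1$.

\begin{lem}\label{lem:persist}
Let $R$ be a Murasugi sum of fiber surfaces $R_1$ and $R_2$. A Hopf arc of $R_1$ which misses the summing disk is a Hopf arc of $R$.
\end{lem}

\begin{proof}
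Let $h_1(a)=\tau_c^\varepsilon(a)$. Since $h_2(a)=a$, we have $h_1h_2(a)=\tau_c^\varepsilon(a)$ and $h_2h_1(a)=\tau_{h_2(c)}^\varepsilon(a)$. The curve $h_2(c)$ crosses $a$ once.
\end{proof}

\begin{lem}\label{lem:diag}
Let $\alpha,\alpha'$ be the two diagonals of a band of a fiber surface. If $h(\alpha)$ is isotopic rel endpoints to an arc disjoint from $\alpha'$, then the co-core of the band is a Hopf arc.
\end{lem}

\begin{proof}
The band is a regular neighborhood of $\alpha'$, so we may push the interior of $h(\alpha)$ off the band. Then $h(\alpha)$ leaves the two ends of $\alpha$ on opposite sides of $\alpha$. Thus $\alpha\cup h(\alpha)$ can be pushed to a simple closed curve $c$ crossing $\alpha$ once, and $h(\alpha)=\tau_c^{\pm1}(\alpha)$. Finally, $\alpha$ is isotopic to the co-core.
\end{proof}

\section{Examples}

Throughout this section $p\ge3$.

\begin{ex}\label{ex:pants}
Join two vertices by three paths: a \emph{short} path of $2$ positive edges, a \emph{negative} path of $2$ negative edges, and a \emph{long} path of $2p$ positive edges. The flat surface $P$ is the pretzel surface of type $(2,-2,2p)$. It is a pair of pants, and a fiber surface by \cite[Theorem 6.7]{G2}. Denote its boundary curves by $Q$ (along the short and long paths), $S$ (short and negative) and $T$ (long and negative).

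The monodromy has the form $\tau_Q^{\,q}\tau_T^{\,t}\tau_S^{\,s}$. In terms of the flows $x_1+x_2+x_3=0$ through the three paths, $\theta=x_1^2-x_2^2+px_3^2$. Inverting this form and evaluating on the co-cores of the three paths gives $q+s=1-p$, $s+t=-1-p$ and $q+t=0$. So the monodromy is
\begin{equation}\label{eq:pants}
\tau_Q\,\tau_T^{-1}\tau_S^{-p}.
\end{equation}
Cutting $P$ along a non-separating arc gives an annulus with $0$, $p-1$ or $p+1$ full twists. Hence no Hopf band can be deplumbed from $P$ (compare \cite{BM}).
\end{ex}

\begin{ex}\label{ex:ladder}
Let $n\ge2$. Draw a fan of negative edges $e_1,\dots,e_n$ from a vertex $A$ to vertices $w_1,\dots,w_n$. For $1\le j<n$ join $w_j$ to $w_{j+1}$ by a long path and a short path, with the long path nearer to $A$. Call this plane graph $\Lambda_n$. Its diagram is $n$-almost alternating with dealternators $e_1,\dots,e_n$, and $\beta_1(\Lambda_n)=2n-2$.

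The edges $e_j,e_{j+1}$ and the two paths between $w_j$ and $w_{j+1}$ carry a copy $P_j$ of $P$, with boundary curves $Q_j,S_j,T_j$. For $1<j<n$, a circle which runs along $e_j$ and closes up through the outer face separates the graph into a left and a right part. A sphere through this circle can be isotoped to contain the band $e_j$ and its end disks. It exhibits $R(\Lambda_n)$ as a plumbing of the two parts along that band. The picture near $e_j$ is the same for all $j$. So $R(\Lambda_n)$ is obtained by plumbing $P_1,\dots,P_{n-1}$ in turn, always on the same side, and it is a fiber surface. After reversing the numbering if necessary, its monodromy is $h_{n-1}\cdots h_1$, where $h_j$ is the map \eqref{eq:pants} on $P_j$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $\Lambda_k$. Each alternator lies in exactly one $P_j$. Cutting its band replaces the summand $P_j$ by an annulus with $0$ or $p-1$ full twists. By Theorem \ref{thm:sum} the result is not a fiber surface.
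\end{proof}

\begin{ex}\label{ex:closed}
Let $n\ge4$ be even. Let $\rho_j$ be the corner of $\Lambda_n$ at $A$ between $e_j$ and $e_{j+1}$. On the empty side of the Seifert circle $A$, insert the mirror image $P_n$ of $P$ as follows. The circle $A$ serves as the middle vertex of the mirrored negative path, and the two crossings of that path, now positive, are attached at $\rho_1$ and $\rho_{n-1}$.

Change these two crossings and $e_1,\dots,e_n$. Then all crossings on one side of $A$ are positive and all crossings on the other side are negative, so the diagram is alternating. Thus our diagram is $k$-almost alternating with $k=n+2$. Its surface $\Sigma$ is a plumbing of $R(\Lambda_n)$ and $P_n$. So $\Sigma$ is a fiber surface, with $\beta_1(\Sigma)=2n=2k-4$.

Read indices modulo $n$. The curves $Q_t$ are boundary components of $\Sigma$. The curves $S_t$ and $S_{t'}$ cross once if $t'\equiv t\pm1$, and are disjoint for all other distinct indices. The $2n$ classes $Q_t,S_t$ form a basis of $H_1(\Sigma)$. In Section 5 we show that $\Sigma$ has no Hopf arc when $p$ is large.
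\end{ex}

\section{Proof of Theorem \ref{thm:homog}}

The main step concerns a single block.

\begin{prop}\label{prop:block}
Let $G$ be a connected signed bipartite plane graph with at least two edges and no cut vertex, and let $k$ be the number of its negative edges. Suppose that $R=R(G)$ is a fiber surface, and that no positive band has a Hopf arc as its co-core. Then $\beta_1(G)\le2k-2$.
\end{prop}

We will order the edges of $G$ so that almost every face accounts for two edges which close a cycle with earlier edges.

Each face of $G$ is bounded by a cycle, and each edge lies on two different faces. Regard each vertex disk as a polygon whose sides are the ends of the bands. This gives a \emph{corner point} on $\partial R$ for each corner of each face. The two diagonals of a band $e$ correspond to the two faces at $e$: each joins the two corner points of its face at the ends of $e$.

The complementary sutured manifold of $R$ is a product $N=R\times[0,1]$. By a \emph{polygon} in $N$ we mean a properly embedded disk whose boundary consists of $2m\ge2$ vertical arcs, $m$ \emph{bottom sides} in $R\times\{0\}$ and $m$ \emph{top sides} in $R\times\{1\}$. We call $m$ its \emph{order}. We parametrize $[0,1]$ so that a polygon of order one with bottom side $\ell$ has top side $h(\ell)$, up to isotopy rel endpoints.

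Each face $f$ gives a disk $D_f\subset N$. These disks cut $N$ into two balls, one north and one south of the projection sphere. The curve $\partial D_f$ follows the diagonals which belong to $f$. Each edge $e$ contributes one diagonal $\alpha_e$ in $R\times\{0\}$, from one of its faces, and the other diagonal $\alpha'_e$ in $R\times\{1\}$, from its other face. At a corner of $f$ there are two possibilities.
\begin{itemize}
\item If the two edges have the same sign, their diagonals lie in different ends of $N$. They are joined by the vertical arc over the corner point.
\item If the two edges have opposite signs, their diagonals lie in the same end of $N$. We join them there and push the union off the corner point.
\end{itemize}
The first possibility occurs at some corner of $f$, since $R$ is incompressible. So $D_f$ is a polygon, and its sides correspond to the maximal runs of edges of $f$ with alternating signs. A side is \emph{simple} if it consists of a single diagonal. In $R\times\{0\}$, the vertex disks of one color face the northern ball and those of the other color face the southern ball.

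\begin{lem}\label{lem:compress}
Let $\cD$ be a system of disjoint polygons cutting $N$ into balls, each labeled northern or southern, with different labels on the two sides of each polygon. Suppose some polygon has order at least two. Then some polygon can be boundary-compressed along a disk $\Delta$ with interior disjoint from $\cD$, such that $\delta=\Delta\cap\partial N$ is an arc in $R\times\{0\}$ joining two different bottom sides of that polygon. The resulting system again cuts $N$ into balls labeled in this way.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph dual to the bottom sides in $R\times\{0\}$, and $\Theta$ the graph dual to $\cD$ in $N$. The natural map $\Gamma\to\Theta$ is onto on $\pi_1$, because $\pi_1(R\times\{0\})\to\pi_1(N)\to\pi_1(\Theta)$ is onto. A locally injective map of finite connected graphs which is onto on $\pi_1$ is injective \cite{St2}. Our map is not injective on edges, so it is not locally injective.

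Hence some component of $R\times\{0\}$ cut along $\cD$ abuts two different bottom sides of one polygon, from the same side of that polygon. Join these bottom sides by an arc $\delta$ in the component, and close it up by an arc in the polygon. This loop lies on the boundary of one of the balls, so it bounds the required disk $\Delta$. The compression cuts that ball in two, and attaches a neighborhood of $\Delta$ along a disk to the ball on the other side of the polygon.
\end{proof}

Start with $\cD_0=\{D_f\}$ and apply Lemma \ref{lem:compress} repeatedly. \emph{Step $j$} takes $\cD_{j-1}$ to $\cD_j$. It replaces one polygon by two polygons of smaller order, and two bottom sides by two new ones. It leaves all vertical arcs and all top sides unchanged. We stop when every polygon has order one.

Let $H_j$ be the subgraph of $G$ consisting of all vertices and of those edges $e$ for which $\alpha_e$ is not, or is no longer, a simple bottom side of $\cD_j$. Then $H_0\subset H_1\subset\cdots$.

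\begin{lem}\label{lem:connect}
{\rm(1)} Let $\ell$ be a bottom side of $\cD_j$ which is not one of the original simple sides. Then the vertices at its two endpoints are joined in $H_j$.

{\rm(2)} Suppose step $j$ joins two original simple sides $\alpha_e$ and $\alpha_{e'}$. Then the black ends of $e$ and $e'$ are joined in $H_{j-1}$, or their white ends are.
\end{lem}

\begin{proof}
Cut $R$ along the arcs $\alpha_e$ with $e\notin H_j$. The pieces correspond to the components of $H_j$. The side $\ell$ lies in one piece, which proves (1). For (2), apply the same remark to $\delta$ and $H_{j-1}$. The arc $\delta$ lies on a single ball, so it leaves $\alpha_e$ and $\alpha_{e'}$ towards vertices of the same color.
\end{proof}

\begin{lem}\label{lem:used}
Let $q$ be a positive edge. If step $j$ splits off a polygon of order one with top side $\alpha'_q$, then $q\in H_{j-1}$.
\end{lem}

\begin{proof}
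Otherwise $\alpha_q$ is a bottom side of $\cD_{j-1}$. It comes from the other face at $q$, so step $j$ does not affect it. It is therefore disjoint from the bottom side $\ell$ of the new polygon. Thus $h(\alpha_q)$ is disjoint from $h(\ell)=\alpha'_q$. By Lemma \ref{lem:diag} the co-core of $q$ is a Hopf arc, contrary to the hypothesis.
\end{proof}

List the edges of $G$ in the order in which they enter the graphs $H_j$. Ties are broken arbitrarily, and edges which never enter come last. Call an edge \emph{closing} if its ends are joined by a path of earlier edges. Exactly $\beta_1(G)$ edges are closing. For a face $f$, let $c(f)$ be the number of closing edges $e$ whose diagonal $\alpha_e$ belongs to $f$, and let $k(f)$ be the number of negative edges of $f$.

\begin{lem}\label{lem:face}
For every face $f$ we have $c(f)\ge2-k(f)$.
\end{lem}

\begin{proof}
We may assume $k(f)\le1$. Then all sides of $D_f$ are simple and come from positive edges, apart from one side with signs $+,-,+$ when $k(f)=1$. Let $m$ be the order of $D_f$.

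Suppose $m=1$. Then one side of $D_f$ is a diagonal of a positive edge $q$. The other side runs over other bands, and is disjoint from the other diagonal of $q$. So $h(\alpha_q)$ can be made disjoint from $\alpha'_q$, and Lemma \ref{lem:diag} contradicts the hypothesis. Hence $m\ge2$.

Represent $D_f$ by a convex $2m$-gon whose vertices are the vertical arcs. Represent the bottom sides which appear during the process by chords. A step in this face determines a quadrilateral. Two opposite sides of it are the bottom sides destroyed by the step, and the other two are those it creates. The $m-1$ quadrilaterals tile the $2m$-gon. If a bottom side of $D_f$ is a side of the quadrilateral of step $j$, then it is destroyed at step $j$. If a top side of $D_f$ is a side of that quadrilateral, then step $j$ splits off a polygon of order one with this top side.

Suppose that the quadrilateral of step $j$ contains three consecutive simple sides of $D_f$. They correspond to a path $x_0x_1x_2x_3$ of positive edges of $f$. There are three cases.

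\smallskip\noindent{\bf Case A.} \emph{The three sides are $\alpha_e,\alpha'_q,\alpha_{e'}$.}
By Lemma \ref{lem:used}, $x_1$ and $x_2$ are joined in $H_{j-1}$. By Lemma \ref{lem:connect}(2), $x_0$ is joined to $x_2$, or $x_1$ to $x_3$, in $H_{j-1}$. So $e$ or $e'$ is closing.

\smallskip\noindent{\bf Case B.} \emph{The three sides are $\alpha'_q,\alpha_e,\alpha'_{q'}$, and the fourth side is not a simple side of $D_f$.}
The fourth side is a bottom side of $\cD_{j-1}$, so $x_0$ and $x_3$ are joined in $H_{j-1}$ by Lemma \ref{lem:connect}(1). Also $q,q'\in H_{j-1}$ by Lemma \ref{lem:used}. So $e$ is closing.

\smallskip\noindent{\bf Case C.} \emph{All four sides are simple sides of $D_f$.}
Then $f$ has four edges $e,q,e',q'$, where $\alpha_e$ and $\alpha_{e'}$ are the bottom sides. By Lemmas \ref{lem:connect}(2) and \ref{lem:used}, all four vertices are joined in $H_{j-1}$. So both $e$ and $e'$ are closing.

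\smallskip
If $m=2$, Case C applies when $k(f)=0$, and Case A or B applies when $k(f)=1$. If $m\ge3$, the tree dual to the tiling has at least two leaves. Each leaf is a quadrilateral containing exactly three consecutive sides of $D_f$, and two leaves have none of these in common. At most $k(f)$ leaves contain a side of $D_f$ which is not simple. Each of the other leaves supplies a closing edge, by Case A or B.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
The graph $G$ has $\beta_1(G)+1$ faces, and each negative edge lies on two of them. By Lemma \ref{lem:face},
\[
\beta_1(G)=\sum_f c(f)\ \ge\ \sum_f\bigl(2-k(f)\bigr)=2\beta_1(G)+2-2k .
\]
Hence $\beta_1(G)\le 2k-2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:homog} and \ref{thm:main}]
As long as the band at some alternator has a Hopf arc as its co-core, cut that band. This deplumbs a Hopf band, and the new fiber surface comes from the diagram with that crossing smoothed. Each new block lies in an old block, so changing the dealternators still gives a homogeneous diagram. Let $R_0$ be the surface at which the process stops.

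Let $G$ be a block of its Seifert graph with at least two edges. In $G$ the alternators have one sign and the dealternators have the other. After taking the mirror image if necessary, the negative edges of $G$ are exactly its dealternators. The surface $R(G)$ is a fiber surface by Theorem \ref{thm:sum}. By Lemma \ref{lem:persist}, none of its positive bands has a Hopf arc as its co-core. So $\beta_1(G)\le2k_G-2$ by Proposition \ref{prop:block}. Adding over the blocks proves Theorem \ref{thm:homog}.

This gives the `only if' part of Theorem \ref{thm:main} and its last sentence. The `if' part follows from Theorem \ref{thm:sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
The `if' part follows from Theorem \ref{thm:sum} and \cite[Theorem 6.7]{G2}. For the converse, take $R_0$ as in Theorem \ref{thm:homog}. At most one block is not a single edge, and that block is a cycle or a theta graph. So $R_0$ is a disk, a Hopf band, or a pretzel surface with three bands whose numbers of half twists have the same parity.

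If these numbers are odd, $\partial R_0$ is a fibered knot of genus one. It is then a trefoil or the figure-eight knot, and $R_0$ is a Hopf plumbing. If one of them is zero, $R_0$ is a Murasugi sum of two annuli, which are Hopf bands by Theorem \ref{thm:sum}. Finally, a pretzel surface with three nonzero even entries is a fiber surface only if the entries are $2,-2,2p$ in some order \cite[Theorem 6.7]{G2}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}(2)}

Let $\Sigma$ be the surface of Example \ref{ex:closed}, with $n\ge4$ even. As an abstract surface with the curves $Q_t,S_t,T_t$, it does not depend on $p$. For $t\in\mathbb Z$ put
\[
h_t=\bigl(\tau_{Q_t}\tau_{T_t}^{-1}\tau_{S_t}^{-p}\bigr)^{\eta_t},
\]
where $\eta_t=-1$ if $n$ divides $t$, and $\eta_t=1$ otherwise. Define $\varphi_t$ for $t\in\mathbb Z$ by $\varphi_0=\mathrm{id}$ and $\varphi_t=h_t\varphi_{t-1}$. Put
\[
h=h_n\cdots h_1,\qquad g_u=\varphi_uh\varphi_u^{-1}=h_{u+n}\cdots h_{u+1}.
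\]
The monodromy of $\Sigma$ is $g_0$ or $g_{-1}$, so it is conjugate to $h$.

Suppose that $h$ has a Hopf arc $a$, of sign $\varepsilon$. Put $a_t=\varphi_t(a)$. Then $a_u$ is a Hopf arc of sign $\varepsilon$ for $g_u$, and $g_u(a_u)=a_{u+n}$. We derive a contradiction for large $p$.

We use annular projections \cite{MM}. On a closed surface of genus at least two, a distance $d_\gamma(x,y)$ is defined for essential simple closed curves $x,y$ which cross a curve $\gamma$ essentially. It is invariant under homeomorphisms and satisfies the triangle inequality. Also $d_\gamma(x,\tau_\gamma^{\pm p}y)\to\infty$ as $p\to\infty$. There is a constant $M$ with the following properties (see \cite{MM}, \cite{Be} and \cite[Section 5]{BBF}).
\begin{itemize}
\item[(P1)] If $x$ and $y$ are disjoint or equal, then $d_\gamma(x,y)\le M$.
\item[(P2)] If $d_\gamma(x,\gamma')>M$, then $x$ crosses $\gamma'$ and $d_{\gamma'}(x,\gamma)\le M$.
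\item[(P3)] For given $x,y$, only finitely many $\gamma$ satisfy $d_\gamma(x,y)>M$.
\end{itemize}
Property (P2) is Behrstock's inequality. Its use below to order a sequence of curves is standard.

\begin{lem}\label{lem:window}
If $p$ is large enough in terms of $n$, there is an integer $u$ such that $a_{t-1}$ can be isotoped off $S_t$ for all $t$ with $u<t\le u+n$.
\end{lem}

\begin{proof}
We work in the double of $\Sigma$, where we replace arcs and homeomorphisms by their doubles. Put $\gamma_t=\varphi_{t-1}^{-1}(S_t)=\varphi_t^{-1}(S_t)\subset\Sigma$ and $d_t=d_{\gamma_t}$. Then $\gamma_{t+n}=h^{-1}(\gamma_t)$, and we must find $n$ consecutive curves $\gamma_t$ which $a$ does not cross. The curves $\gamma_{t\pm1}$ cross $\gamma_t$, and for large $p$ we have
\begin{equation}\label{eq:big}
d_t(\gamma_{t-1},\gamma_{t+1})=d_{S_t}\bigl(S_{t-1},h_t^{-1}S_{t+1}\bigr)>3M\qquad\text{for all }t.
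\end{equation}

Let $x$ be a curve crossing $\gamma_t$. Call $t$ \emph{early} for $x$ if $d_t(x,\gamma_{t-1})>M$, and \emph{late} if $d_t(x,\gamma_{t+1})>M$. By \eqref{eq:big}, $t$ is early or late. If $t$ is early, then by (P2) and \eqref{eq:big} the index $t-1$ is early and not late, and $d_{t-1}(x,\gamma_{t-2})>2M$. The symmetric statement holds for late indices. So the early indices form an initial segment of $\mathbb Z$, the late ones form a final segment, and the two segments share at most one element.

For $x=\gamma_s$ the index $s+1$ is late. It follows that for all $t>s$ the curve $\gamma_s$ crosses $\gamma_t$, and $d_t(\gamma_s,\gamma_{t-1})\le M$. In particular the $\gamma_t$ are distinct. If every index were early for $a$, we would get $d_t(a,\gamma_0)>M$ for all $t>0$, contradicting (P3). Similarly, not every index is late. So if $a$ has no early index or no late index, it misses infinitely many consecutive $\gamma_t$, and we are done.

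Otherwise let $u$ be the last early index and $v\ge u$ the first late index for $a$. The corresponding indices for $a'=h^{-1}(a)$ are $u+n$ and $v+n$. Suppose $v\le u+n$, and put $t=\max\{v,u+1\}$. Then $t$ is late and not early for $a$, while it is early and not late for $a'$. Since $a$ and $a'$ can be made disjoint,
\[
d_t(\gamma_{t-1},\gamma_{t+1})\le d_t(\gamma_{t-1},a)+d_t(a,a')+d_t(a',\gamma_{t+1})\le3M .
\]
This contradicts \eqref{eq:big}. Hence $v>u+n$, and $a$ misses $\gamma_{u+1},\dots,\gamma_{u+n}$.
\end{proof}

Fix $p$ and $u$ as in Lemma \ref{lem:window}.

\begin{lem}\label{lem:veer}
If $a$ has an endpoint on $Q_t$, then $\varepsilon=\eta_t$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:window}, we may omit all twists about the curves $S_j$ from $g_u$ without changing $g_u(a_u)$. What remains has the form $\tau_{Q_t}^{\eta_t}g'$, where $g'$ is a product of twists about the $T_j$ and the other $Q_j$. The co-core $z$ of a band on the short path of $P_t$ has one endpoint on $Q_t$, and it misses all these curves. So $g'$ fixes $z$.

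Order the arcs starting at this endpoint from left to right. The arcs $\tau_{Q_t}^r(z)$, $r\in\mathbb Z$, divide them into intervals. The map $g'$ preserves each interval, and $\tau_{Q_t}$ shifts the intervals one place to the right. So at $Q_t$ the arc $a_u$ is moved to the right if $\eta_t=1$, and to the left if $\eta_t=-1$.
\end{proof}

\begin{lem}\label{lem:ends}
The arc $a$ joins $Q_i$ to $Q_{i+1}$ for some $i$ with $1\le i\le n-2$, and $u\equiv i\pmod n$.
\end{lem}

\begin{proof}
Orient $Q_t,S_t,T_t$ as the boundary of $P_t$, so that $Q_t+S_t+T_t=0$ in homology. Let $r\in\mathbb Z$ and $x=x_r\in H_1(\Sigma,\partial\Sigma)$. For $r<t\le r+n$ put $x_t=h_t(x_{t-1})$ and $q_t=x\cdot Q_t$. Suppose that $x_{t-1}\cdot S_t=0$ for all these $t$. Then the variation of $h_t$ on $x_{t-1}$ is
\[
v_t=\eta_tq_t(Q_t+T_t)=-\eta_tq_tS_t .
\]
The variation of $g_r$ on $x$ is $\sum_t v_t$. Since $x_{t-1}\cdot v_t=0$,
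\begin{equation}\label{eq:pair}
x\cdot\sum_tv_t=-\sum_{r<t'<t\le r+n}v_{t'}\cdot v_t .
\end{equation}

By Lemma \ref{lem:window} this applies to $r=u$ and $x=a_u$. The left side is then $\varepsilon\ne0$. So $q_i$ and $q_{i+1}$ are both nonzero for some $i$, that is, $a$ joins $Q_i$ to $Q_{i+1}$. By Lemma \ref{lem:veer}, $\eta_i=\eta_{i+1}=\varepsilon$. Hence we may take $1\le i\le n-2$, and $\varepsilon=1$.

Suppose $u\not\equiv i\pmod n$. Then $h_i$ acts before $h_{i+1}$ in $g_u$. As $q_i=-q_{i+1}=\pm1$, equation \eqref{eq:pair} gives $S_i\cdot S_{i+1}=\varepsilon=1$.

We now compute $S_i\cdot S_{i+1}$ in a second way. Take $r\in\{0,-1\}$ such that $g_r$ is the monodromy of $\Sigma$. In $g_r$, too, $h_i$ acts before $h_{i+1}$. Since the $Q_t,S_t$ form a basis, there is a class $x$ with the same numbers $q_t$ as $a$, and with $x_{t-1}\cdot S_t=0$ for $r<t\le r+n$. Then $\var(x)=\pm(S_i-S_{i+1})$. So \eqref{eq:var} and \eqref{eq:pair} give
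\[
S_i\cdot S_{i+1}=\theta(S_i-S_{i+1}).
\]
The surfaces $P_i$ and $P_{i+1}$ are translates of each other along the fan, so $S_i$ and $S_{i+1}$ pass through $e_{i+1}$ in opposite directions. Thus $S_i-S_{i+1}$ has coefficient $\pm2$ on $e_{i+1}$, and coefficient $\pm1$ on $e_i$, on $e_{i+2}$ and on four positive edges. By \eqref{eq:theta}, $\theta(S_i-S_{i+1})=\frac12(4-2-4)=-1$. This is a contradiction.
\end{proof}

Let $\widehat\Sigma$ be obtained from $\Sigma$ by capping off every $Q_t$ except $Q_i$ and $Q_{i+1}$.

\begin{lem}\label{lem:sep}
The set $S_1\cup\dots\cup S_{n-1}$ separates $Q_i$ from $Q_{i+1}$ in $\widehat\Sigma$.
\end{lem}

\begin{proof}
First cap off $Q_1,\dots,Q_{n-1}$ in $R(\Lambda_n)$. The result consists of two disks joined by the $n$ bands $e_j$. It is a regular neighborhood of the chain $S_1\cup\dots\cup S_{n-1}$. Since $n$ is even, it has two boundary circles, and the complement of the chain consists of their two collars.

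Let $\omega_j$ be the corner at $w_j$ between $e_j$ and the long path to $w_{j+1}$. One boundary circle passes through $\omega_1,\rho_2,\omega_3,\dots$, and the other passes through $\rho_1,\omega_2,\rho_3,\dots,\rho_{n-1}$. The co-core of the first band of that long path joins $Q_j$ to the circle through $\omega_j$, and it misses the chain. So $Q_i$ and $Q_{i+1}$ lie in different collars. The rest of $P_n$ is attached at $\rho_1$ and $\rho_{n-1}$, which lie on the same circle. Hence it does not connect the two collars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
By Lemma \ref{lem:ends}, the first factor of $g_u$ to act is $h_{i+1}$ and the last is $h_i$. On $\widehat\Sigma$, each factor $h_t$ in between is isotopic to a power of $\tau_{S_t}$. By Lemma \ref{lem:window}, the arcs $a_{u+1},\dots,a_{u+n-1}$ are therefore isotopic in $\widehat\Sigma$ to a single arc $b$. The same lemma shows that $b$ can be isotoped off each $S_t$. For $S_{i+1}$ we use here that $h_{i+1}$ preserves $S_{i+1}$.

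Taking geodesic representatives, we can isotope $b$ off the whole chain $S_1\cup\dots\cup S_{n-1}$. But $b$ joins $Q_i$ to $Q_{i+1}$, which contradicts Lemma \ref{lem:sep}. So $\Sigma$ has no Hopf arc, and no Hopf band can be deplumbed from it. Taking $n=k-2$ completes the proof.
\end{proof}

\end{document}
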